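# Short proofs of absolute continuity for higher-dimensional fat solenoidal attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocker and Bortolotti proved that the SRB measure of the skew product $T(x,y)=(Ex,\,Cy+f(x))$ on $\mathbb T^u\times\mathbb R^d$, $u\ge d$, is absolutely continuous for a nonempty open set of pairs $(C,f)$. Under a condition relating $C$ to $E$, they proved the same for almost every $f$. We give short, independent proofs of both theorems. The first rests on a commutator inequality in $L^2(\mathbb T^u)$, the second on one Gaussian integral. Neither uses transversality of unstable manifolds. Both work for all $u$ and $d$, and the second for every volume-expanding pair $(E,C)$.

## 1. Introduction

Let $X=\mathbb T^u=\mathbb R^u/\mathbb Z^u$. Let $E$ be a $u\times u$ integer matrix whose eigenvalues all have modulus greater than $1$, and put $N=|\det E|\ge2$. For a real $d\times d$ matrix $C$ with $\|C\|<1$ and a continuous $f:X\to\mathbb R^d$, consider
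$$T(x,y)=(Ex,\;Cy+f(x)).$$
The SRB measure $\mu_{C,f}$ of $T$ is the invariant probability with respect to which Lebesgue almost every orbit equidistributes.

### Known results

The main theorems of Bocker and Bortolotti [BB] are the following.

**Theorem A.** *Let $u\ge d$. For every $E$ there is a nonempty open subset of $\{\|C\|<1\}\times C^2(X,\mathbb R^d)$ on which $\mu_{C,f}$ is absolutely continuous.*

**Theorem B.** *Let $u\ge d$, $N|\det C|>1$ and*
$$\|C\|\,\|E^{-1}\|<N^{-1/(u-d+1)}.\tag{$*$}$$
*There are $\phi_1,\dots,\phi_s\in C^\infty(X,\mathbb R^d)$ such that, for every $f\in C^2(X,\mathbb R^d)$, the measure $\mu_{C,\,f+\sum t_k\phi_k}$ is absolutely continuous for almost every $t\in\mathbb R^s$.*

The case $u=d=1$ is due to Tsujii [T], whose scheme [BB] follows. One counts tangencies between unstable manifolds over a Markov partition. One shows that a small count implies absolute continuity ([BB, Theorem D]). One then shows, by a combinatorial parameter-exclusion argument, that the count is typically small. The proofs of Theorems A and B in [BB] each use both steps.

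Later work refines this scheme. Sobolev regularity of the density was obtained with anisotropic norms in [AGT] for $u=d=1$, and in [BB2, BBC] for $u\ge d$. Galli, Passaglia and Ulliana [GPU] treat $u=1$, any $d$, any $C$ with $N|\det C|>1$, and $f\in C^r$ with $r>(d+3)/2$. They replace transversality by a "derivative dispersion" condition, prove a Lasota–Yorke inequality under it, and show that it holds on an open prevalent set.

### What is new

We prove the following stronger forms of Theorems A and B, for arbitrary $u,d\ge1$. Write
$$Lg(x)=\frac1N\sum_{Ez=x}g(z).$$

**Theorem 1.** *Let $f_0\in C^1(X,\mathbb R^d)$ have linearly independent components and satisfy $Lf_0=0$. There is $\varepsilon>0$ such that $\mu_{C,f}$ has a density in $L^2$ whenever*
$$\|C\|<1,\qquad \|C-I\|<\varepsilon,\qquad \|f-f_0\|_{C^1}<\varepsilon .$$

Such an $f_0$ exists for every $E$. Choose $k_1,\dots,k_d$ in the infinite set $\mathbb Z^u\setminus E^{\mathsf T}\mathbb Z^u$, distinct up to sign, and take
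$$f_0(x)=(\cos 2\pi k_1\!\cdot x,\ \dots,\ \cos2\pi k_d\!\cdot x).$$
Then $Lf_0=0$ by (2) below. The three inequalities define an open set containing $(\lambda I,f_0)$ for $\lambda<1$ close to $1$. So Theorem 1 implies Theorem A.

**Theorem 2.** *Let $\|C\|<1$ and $N|\det C|>1$. There are $\phi_1,\dots,\phi_s\in C^\infty(X,\mathbb R^d)$ such that, for every continuous $f$, the measure $\mu_{C,\,f+\sum t_k\phi_k}$ has a density in $L^2$ for almost every $t\in\mathbb R^s$.*

This contains Theorem B and its special case [BB, Corollary C]. It removes $(*)$, a condition that is incompatible with $N|\det C|>1$ when $u=d\ge2$. The threshold is sharp, because the attractor has zero volume if $N|\det C|<1$.

The main contribution is the proofs. They need no Markov partition, no count of tangencies, no parameter exclusion and no anisotropic spaces. Beyond elementary analysis they use only Plancherel's theorem and basic ergodic theory. We do not address Sobolev regularity, or the genericity of the transversality condition, which is no longer needed. The criterion [BB, Theorem D] is not needed either, but an appendix gives a short proof of it for completeness.

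**Credit.** The frequency-weighted norm in §3, and the principle that non-integrability makes twisted transfer operators contract, come from Dolgopyat [D]. Here the usual cancellation argument is replaced by the elementary fact that a vector almost fixed by two unitary operators is almost fixed by their commutator. The use of $Lf_0=0$ is Gordin's martingale idea [G]. Section 4 is an instance of the method of averaging an energy over parameters, as in Falconer [F] and Peres–Solomyak [PS]. The point there is that it applies directly to the heights of the unstable manifolds, whereas [T] and [BB] perturb their slopes.

## 2. The measure and its Fourier transform

Frequencies $\xi\in\mathbb R^d$ and derivatives $Dg$ of scalar functions are row vectors. We write $\|\cdot\|_2$ for the $L^2$ norm on $X$ with its Haar probability, and $\|\cdot\|$ for the Euclidean operator norm.

**The operator $L$.** It preserves integrals, does not increase the $L^2$ or supremum norm, and satisfies
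$$L\big(g_1\cdot (g_2\circ E)\big)=(Lg_1)\,g_2,\qquad D(Lg)=L(Dg)\,E^{-1}.\tag{1}$$
Let $G_n\subset X$ be the kernel of $E^n$, a group of order $N^n$. Then
$$(L^ng)(E^nx)=\operatorname*{avg}_{v\in G_n}g(x+v).\tag{2}$$
Thus $L^n$ annihilates $e^{2\pi ik\cdot x}$ unless $k\in(E^{\mathsf T})^n\mathbb Z^u$. For $k\neq0$ this membership fails for large $n$, since $E^{-n}\to0$. By density of trigonometric polynomials, $L^ng\to\int g$ uniformly for every continuous $g$.

**The SRB measure.** Let $\Omega$ be the compact space of backward orbits $\omega=(x_0,x_1,\dots)$, where $Ex_{j+1}=x_j$. Let $\mathbb P_x$ be the law under which $x_0=x$ and each $x_{j+1}$ is chosen uniformly among the $N$ preimages of $x_j$. Put
$$S_f(\omega)=\sum_{j\ge1}C^{j-1}f(x_j).$$
Then $\mu_{C,f}$ is the law of $(x_0,S_f(\omega))$ under $\mathbb P=\int\mathbb P_x\,dx$.

Indeed, the map $\omega\mapsto(Ex_0,x_0,x_1,\dots)$ on $(\Omega,\mathbb P)$ is the natural extension of $E$, so it is ergodic. The map $\omega\mapsto(x_0,S_f(\omega))$ semiconjugates it to $T$. Hence the law in question is $T$-invariant and ergodic, and almost every fibre $\{x\}\times\mathbb R^d$ contains a generic point. Orbits starting in the same fibre are asymptotic, so every point of such a fibre is generic.

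**The Fourier transform.** Let
$$h_\xi(x)=\mathbb E_x\,e^{i\xi S_f(\omega)}$$
be the Fourier transform of the conditional measure over $x$. By Plancherel's theorem in each fibre,
$$\int_{\mathbb R^d}\|h_\xi\|_2^2\,d\xi<\infty\quad\Longrightarrow\quad \mu_{C,f}\text{ has a density in }L^2.\tag{3}$$
Conditioning on $x_n$ gives, for every $n\geq 1$,
$$h_\xi=L^n\big(e^{i\xi F}\,h_{\xi C^n}\big),\qquad\text{where}\quad F=\sum_{j=0}^{n-1}C^{n-1-j}\,f\circ E^j.\tag{4}$$
The finite sum $F$ makes sense for any matrix $C$, including $C=I$.

## 3. Proof of Theorem 1

We show that, for large $|\xi|$, the operator in (4) contracts a suitable norm by a factor that stays away from $1$ as $C\to I$. Put
$$K=(1+\|Df_0\|_\infty)\sum_{j\ge1}\|E^{-j}\|,\qquad V=32u\,(2K^2+1).$$

### Step 1. Choice of constants

We claim that for $(C,f)=(I,f_0)$ and all large even $n$,
$$\operatorname*{avg}_{v\in G_n}\big|\xi DF(x+v)-\xi DF(x)\big|^2>V\qquad\text{for all }x\in X,\ |\xi|=1.\tag{5}$$

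Here $\xi DF=\sum_{j<n}p_j\circ E^j$, with $p_j(x)=\xi\,Df_0(x)\,E^j$. Since $Lf_0=0$, (1) gives $Lp_j=0$. By (1) again, $L^n$ annihilates each $p_j\circ E^j$, and each scalar product $\langle p_i\circ E^i,\,p_j\circ E^j\rangle$ with $i<j<n$. By (2), the functions $p_j\circ E^j$ therefore have mean zero and are pairwise orthogonal on every coset of $G_n$.

So the left side of (5) is at least $\sum_{j<n}(L^{n-j}|p_j|^2)(E^nx)$. For $n=2m$, the term $j=m$ alone is at least
$$\|E^{-m}\|^{-2}\,\min_X L^m|\xi Df_0|^2 .$$
The matrix $L^m(Df_0\,Df_0^{\mathsf T})$ converges uniformly to $\int Df_0\,Df_0^{\mathsf T}$. This limit is positive definite: if $\xi Df_0\equiv0$, then $\xi f_0$ is constant, so $\xi f_0=L(\xi f_0)=0$ and $\xi=0$. Since $\|E^{-m}\|\to0$, the claim follows.

Fix such an $n$ with $\|E^{-n}\|\le\frac13$. Next fix $\delta\in(0,\frac12]$ with $2\delta\|DF\|_\infty<1$ at $(I,f_0)$. Finally, by continuity and compactness, fix $\varepsilon\in(0,1)$ such that (5) and
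$$2\delta\|DF\|_\infty<1,\qquad |\det C|^n>1-\delta^2\tag{6}$$
hold whenever $\|C-I\|<\varepsilon$ and $\|f-f_0\|_{C^1}<\varepsilon$.

From now on $(C,f)$ is such a pair with $\|C\|<1$. For $\xi\neq0$ we write $g=h_{\xi C^n}$.

### Step 2. The derivative

For $w\in\mathbb R^u$, the map $\omega\mapsto\omega+w:=(x_j+E^{-j}w)_{j\ge0}$ carries $\mathbb P_x$ to $\mathbb P_{x+w}$. Differentiating $h_\xi(x+w)=\mathbb E_x\,e^{i\xi S_f(\omega+w)}$ in $w$ shows that $h_\xi$ is $C^1$, with $|Dh_\xi|\le K|\xi|$.

By (1) and (4),
$$Dh_\xi=L^n\big(e^{i\xi F}(ig\,\xi DF+Dg)\big)E^{-n}.$$
Since $\|DF(x)E^{-n}\|\le K$, we get $\|Dh_\xi\|_2\le K|\xi|\,\|g\|_2+\frac13\|Dg\|_2$. Hence
$$\frac{\|Dh_\xi\|_2^2}{|\xi|^2}\le 2K^2\|g\|_2^2+\frac14\,\frac{\|Dg\|_2^2}{|\xi|^2}.\tag{7}$$

### Step 3. The commutator

Let $e_1,\dots,e_u$ be the standard basis of $\mathbb R^u$, and put $w_l=\delta e_l/|\xi|$. For $v\in G_n$ and $1\le l\le u$, define unitary operators on $L^2(X)$ by
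$$A_v\psi(x)=e^{i\xi(F(x+v)-F(x))}\,\psi(x+v),\qquad B_l\psi(x)=\psi(x+w_l).$$
Averaging over $G_n$ is an orthogonal projection. So (2) and (4) give
$$\operatorname*{avg}_v\,\langle A_vg,g\rangle=\|L^n(e^{i\xi F}g)\|_2^2=\|h_\xi\|_2^2 .$$
This yields the identity below. The inequality beside it follows by integrating $\partial_l g$ along a segment:
$$\operatorname*{avg}_v\|A_vg-g\|_2^2=2\big(\|g\|_2^2-\|h_\xi\|_2^2\big),\qquad \sum_l\|B_lg-g\|_2^2\le\delta^2\,\frac{\|Dg\|_2^2}{|\xi|^2}.\tag{8}$$

From the definitions, $B_lA_v=e^{i\theta_{v,l}}A_vB_l$, where
$$\theta_{v,l}(x)=\xi\big(F(x+v+w_l)-F(x+v)-F(x+w_l)+F(x)\big).$$
Thus $B_lA_vB_l^{-1}A_v^{-1}$ is multiplication by $e^{i\theta_{v,l}}$. For unitary $U$, the displacement $\|Ug-g\|_2$ is subadditive under products and unchanged under inversion. Therefore
$$\|(e^{i\theta_{v,l}}-1)g\|_2^2\le 8\|A_vg-g\|_2^2+8\|B_lg-g\|_2^2.\tag{9}$$

By (6) we have $|\theta_{v,l}|\le1$, so $|e^{i\theta_{v,l}}-1|^2\ge\frac12\theta_{v,l}^2$. Since $DF$ is uniformly continuous,
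$$\theta_{v,l}(x)=\delta\,\frac{\xi}{|\xi|}\big(\partial_lF(x+v)-\partial_lF(x)\big)+o(1)$$
uniformly as $|\xi|\to\infty$. By (5) and compactness there is $r_0$ such that, for $|\xi|\ge r_0$,
$$\sum_l\operatorname*{avg}_v|e^{i\theta_{v,l}(x)}-1|^2\ge\tfrac12V\delta^2\qquad\text{for every }x\in X.$$
Sum (9) over $l$, average over $v$, and use (8):
$$\tfrac12V\delta^2\|g\|_2^2\le16u\big(\|g\|_2^2-\|h_\xi\|_2^2\big)+8\delta^2\,\frac{\|Dg\|_2^2}{|\xi|^2}.$$
By the choice of $V$, this gives
$$\|h_\xi\|_2^2\le(1-\delta^2-2K^2\delta^2)\,\|g\|_2^2+\frac{\delta^2}2\,\frac{\|Dg\|_2^2}{|\xi|^2}\qquad(|\xi|\ge r_0).\tag{10}$$

### Step 4. Integration

For $\xi\ne0$ put
$$Q(\xi)=\|h_\xi\|_2^2+\delta^2\,\frac{\|Dh_\xi\|_2^2}{|\xi|^2}\ \le\ 1+\delta^2K^2 .$$
Add $\delta^2$ times (7) to (10). Since $\frac34\le1-\delta^2$ and $0<|\xi C^n|\le|\xi|$, we obtain
$$Q(\xi)\le(1-\delta^2)\,Q(\xi C^n)\qquad(|\xi|\ge r_0).$$
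Let $J(r)=\int_{|\xi|\le r}Q(\xi)\,d\xi$, which is finite. The map $\xi\mapsto\xi C^n$ sends each ball $\{|\xi|\le r\}$ into itself, so
$$J(r)\le J(r_0)+\frac{1-\delta^2}{|\det C|^n}\,J(r).$$
The fraction is less than $1$ by (6). Hence $J$ is bounded, and (3) finishes the proof. ∎

## 4. Proof of Theorem 2

Write $\Delta_\phi=S_\phi(\omega)-S_\phi(\omega')$. Let $Z$ be the set of pairs $(\omega,\omega')\in\Omega^2$ with $x_0=x_0'$ and $x_1\ne x_1'$. It is compact, because the condition says that $x_1-x_1'$ lies in the finite set $G_1\setminus\{0\}$.

**Lemma.** *There are $\phi_1,\dots,\phi_s\in C^\infty(X,\mathbb R^d)$ such that $\sum_k(\xi\Delta_{\phi_k})^2\ge|\xi|^2$ for all $(\omega,\omega')\in Z$ and $\xi\in\mathbb R^d$.*

*Proof.* Fix $(\omega,\omega')\in Z$ and a unit vector $\xi$. It suffices to find one smooth $\phi$ with $\xi\Delta_\phi\ne0$. Indeed, this condition is open in $(\omega,\omega',\xi)$. By compactness, finitely many such functions make the sum of squares bounded below on $Z\times\{|\xi|=1\}$, and we can then rescale them.

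The map $E$ is injective on its periodic points, and $Ex_1=Ex_1'$. So one of these two points, say $x_1$, is not periodic. A non-periodic point occurs at most once in any backward orbit. Hence, for $b\in\mathbb R^d$ and $\phi=b\,\mathbf 1_{\{x_1\}}$,
$$\Delta_\phi=\begin{cases}(I-C^{j-1})\,b&\text{if }x_j'=x_1\text{ for some }j\ge2,\\ b&\text{otherwise.}\end{cases}$$
The matrix $I-C^{j-1}$ is invertible because $\|C\|<1$. In either case we can choose $b$ with $\xi\Delta_\phi\neq0$.

Now approximate $\mathbf 1_{\{x_1\}}$ pointwise by smooth functions with values in $[0,1]$. By dominated convergence in the series defining $\Delta_\phi$, one of them also gives $\xi\Delta_\phi\ne0$. ∎

Let $t$ be a standard Gaussian vector in $\mathbb R^s$, and let $h^t_\xi$ be the function $h_\xi$ associated with $f+\sum t_k\phi_k$. Choose $x$ uniformly in $X$, and then $\omega,\omega'$ independently with law $\mathbb P_x$. Then
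$$\mathbb E_t\|h^t_\xi\|_2^2=\mathbb E_{\omega,\omega'}\,\mathbb E_t\,e^{i\xi\Delta_f+i\sum_kt_k\,\xi\Delta_{\phi_k}}\le\mathbb E_{\omega,\omega'}\,e^{-\frac12\sum_k(\xi\Delta_{\phi_k})^2}.$$

Almost surely there is a last index at which $\omega$ and $\omega'$ agree. It equals $n$ with probability at most $N^{-n}$. On that event, deleting the first $n$ coordinates of both orbits gives a pair in $Z$, and $\Delta_\phi$ equals $C^n$ times its value on that pair. The lemma, applied to $\xi C^n$, gives $\sum_k(\xi\Delta_{\phi_k})^2\ge|\xi C^n|^2$. Therefore
$$\mathbb E_t\int\|h_\xi^t\|_2^2\,d\xi\le\sum_{n\ge0}N^{-n}\int e^{-\frac12|\xi C^n|^2}\,d\xi=(2\pi)^{d/2}\sum_{n\ge0}\big(N|\det C|\big)^{-n}<\infty .$$
Gaussian measure is equivalent to Lebesgue measure, so (3) applies for Lebesgue almost every $t$. ∎

This completes the proofs of Theorems A and B.

## Appendix. The transversality criterion

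Nothing above depends on this appendix. It recovers [BB, Theorem D] by running Tsujii's argument [T] on identity (4).

Let $u\ge d$, $\|C\|<1$ and $f\in C^1$. Fix $n$, let $F$ be as in (4), and put
$$\beta=\|Df\|_\infty\sum_{j>n}\|C\|^{j-1}\|E^{-j}\|.$$
Partition $X$, up to a null set, into finitely many Borel cells $R$, each contained in a closed ball of radius less than $\frac12$. On such a ball $E^n$ has $N^n$ affine inverse branches. Call two branches $a,b$ *transversal on $R$* if the $d$-th singular value of $D(F\circ a-F\circ b)$ exceeds $2\beta$ at every point of $\overline R$.

**Proposition.** *Suppose that, on each cell, each branch fails to be transversal to at most $\tau$ branches, where $\tau<(N|\det C|)^n$. Then $\mu_{C,f}$ has a density in $L^2$. The same holds for all nearby $C$ and all $C^1$-nearby $f$.*

The condition in [BB] implies this hypothesis. There the cells are Markov cylinders, $\|E^{-1}\|<1$, and the threshold is $3(\|C\|\|E^{-1}\|)^n\|f\|_{C^2}/(1-\|C\|)\ge3\beta$.

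*Proof.* The hypothesis consists of finitely many strict inequalities on compact sets, so it is open. It remains to verify (3).

On a cell $R$, identity (4) reads $h_\xi=N^{-n}\sum_aH_a$, with $H_a=(e^{i\xi F}h_{\xi C^n})\circ a$. Expand $|h_\xi|^2$, and use $|H_aH_b|\le\frac12(|H_a|^2+|H_b|^2)$ for the non-transversal pairs. This gives
$$\|h_\xi\|_2^2\le\tau N^{-n}\|h_{\xi C^n}\|_2^2+N^{-2n}\sum_R\ \sum_{a,b\text{ transversal on }R}\ \int_RH_a\overline{H_b}\,dx.\tag{11}$$

Fix a transversal pair and a point $x_*\in R$, and use the coordinate $x=x_*+w$. Let $\omega,\omega'$ be independent backward orbits of $x_*$, conditioned on $x_n=a(x_*)$ and $x'_n=b(x_*)$. With $\omega+w$ as in Step 2,
$$H_a\overline{H_b}=\mathbb E\,e^{i\xi\Psi(w)},\qquad\text{where}\quad\Psi(w)=S_f(\omega+w)-S_f(\omega'+w).$$
The derivatives $D\Psi$ are equicontinuous and lie within $2\beta$ of $D(F\circ a-F\circ b)$. So their $d$-th singular values on $\overline R$ are at least some $c>0$ independent of $\omega,\omega'$.

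Cover $\overline R$ by finitely many balls centred in $\overline R$, on each of which every $D\Psi$ varies by at most $c/2$. For each ball and each $\Psi$ there is a $d$-plane such that $|\Psi(w)-\Psi(w')|\ge\frac c2|w-w'|$ on every slice of the ball parallel to that plane. Fubini's theorem then gives a constant $M$, independent of $\Psi$, with
$$\operatorname{Leb}(R\cap\Psi^{-1}Y)\le M\operatorname{Leb}(Y)\qquad\text{for every Borel set }Y\subset\mathbb R^d.$$

For $\eta>0$, the Fourier transform of $e^{-\eta|\xi|^2}$ is positive and has integral $(2\pi)^d$. Hence
$$\int e^{-\eta|\xi|^2}\int_RH_a\overline{H_b}\,dx\,d\xi\le(2\pi)^dM .$$
Put $J_\eta=\int e^{-\eta|\xi|^2}\|h_\xi\|_2^2\,d\xi<\infty$. Integrating (11) and using $|\xi C^n|\le|\xi|$ gives
$$J_\eta\le\tau\,(N|\det C|)^{-n}J_\eta+M',$$
with $M'$ independent of $\eta$. So $J_\eta$ stays bounded as $\eta\to0$, and (3) applies. ∎

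## References

[AGT] A. Avila, S. Gouëzel, M. Tsujii, *Smoothness of solenoidal attractors*, Discrete Contin. Dyn. Syst. 15 (2006), 21–35.

[BB] C. Bocker, R. Bortolotti, *Higher-dimensional attractors with absolutely continuous invariant probability*, arXiv:1701.08342. Theorem labels refer to the arXiv version.

[BB2] C. Bocker, R. Bortolotti, *Regularity of the density of SRB measures for solenoidal attractors*, arXiv:1905.08344.

[BBC] C. Bocker, R. Bortolotti, A. Castro, *Regularity and linear response formula of the SRB measures for solenoidal attractors*, Ergodic Theory Dynam. Systems (2024).

[D] D. Dolgopyat, *On decay of correlations in Anosov flows*, Ann. of Math. 147 (1998), 357–390.

[F] K. Falconer, *The Hausdorff dimension of self-affine fractals*, Math. Proc. Cambridge Philos. Soc. 103 (1988), 339–350.

[G] M. I. Gordin, *The central limit theorem for stationary processes*, Dokl. Akad. Nauk SSSR 188 (1969), 739–741.

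[GPU] D. Galli, E. Passaglia, A. Ulliana, *Geometric properties of higher dimensional solenoidal attractors*, arXiv:2607.27089.

[PS] Y. Peres, B. Solomyak, *Absolute continuity of Bernoulli convolutions, a simple proof*, Math. Res. Lett. 3 (1996), 231–239.

[T] M. Tsujii, *Fat solenoidal attractors*, Nonlinearity 14 (2001), 1011–1027.
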